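\documentclass{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem*{thma}{Theorem~A}
\newtheorem*{thmb}{Theorem~B}
\newtheorem*{thmc}{Theorem~C}
\newtheorem*{thmd}{Theorem~D}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pre}[2]{{}^{#1}{#2}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\rest}{\restriction}
\newcommand{\conc}{{}^\frown}
\newcommand{\mc}{\mathcal}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\ZFC}{\mathsf{ZFC}}
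\newcommand{\CH}{\mathsf{CH}}
\newcommand{\GCH}{\mathsf{GCH}}
\newcommand{\PSP}{\mathsf{PSP}}
\newcommand{\PU}{\mathsf{PU}}

\title{The higher perfect set property implies diamond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{03E05, 03E35, 03E47}
\keywords{higher Baire space, perfect set properties, diamond, Suslin trees,
weak Kurepa trees, full trees}

\begin{document}

\begin{abstract}
We prove that, for every regular uncountable cardinal $\kappa$, the $\kappa$-perfect set property for closed subsets of $\pre{\kappa}{\kappa}$ implies $\diamondsuit(S)$ for every stationary $S \subseteq \kappa$. In particular, Suslin's Hypothesis refutes the perfect set theorem for closed subsets of $\pre{\omega_1}{\omega_1}$. If $\kappa^{<\kappa} = \kappa$, then the Hurewicz dichotomy for closed sets has the same consequence. At $\omega_1$ the result is optimal in V\"a\"an\"anen's hierarchy of perfect set properties: relative to an inaccessible cardinal, all the properties of countable length can hold while $\diamondsuit$ fails. We also characterize $\diamondsuit$ in terms of full trees.
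\end{abstract}

\maketitle

\section{Introduction}

A closed set of reals is either countable or contains a perfect set. The corresponding statement at a regular uncountable cardinal $\kappa$ is the \emph{$\kappa$-perfect set property for closed sets}: every subtree of $\pre{<\kappa}{\kappa}$ with more than $\kappa$ cofinal branches contains a copy of $\pre{<\kappa}{2}$. Its study goes back to V\"a\"an\"anen \cite{vaananen} and Mekler and V\"a\"an\"anen \cite{mekler_vaananen}. It fails in $L$, and it holds after an inaccessible cardinal has been L\'evy collapsed to $\kappa^+$ (see \cite{lucke}). In that model it holds for all sets definable from a $\kappa$-sequence of ordinals, by a theorem of Schlicht \cite{schlicht}, and so do the stronger dichotomies of Schlicht and Szir\'aki \cite{schlicht_sziraki}.

One would like to know what this property says about combinatorics at $\kappa$, or equivalently, what can cause it to fail. It fails trivially if $\kappa^{<\kappa} > \kappa$. The standard nontrivial obstruction is a Kurepa tree, and at $\omega_1$ such trees are produced by the strong guessing principle $\diamondsuit^+$. Other counterexamples have been added by forcing. L\"ucke, Motto Ros and Schlicht \cite{hurewicz} showed that a Cohen real added to a model of $\GCH$ creates closed counterexamples to the Hurewicz dichotomy. Lambie-Hanson and Stejskalov\'a \cite{lhs} built models of $\GCH$ in which the perfect set property fails for a closed subset of $\pre{\omega_1}{\omega_1}$ although there are no Kurepa trees.

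Our main theorem shows that the \emph{failure} of guessing is also an obstruction, at every regular uncountable cardinal and on every stationary set.

\begin{thma}
Let $\kappa$ be a regular uncountable cardinal, and assume one of the following:
\begin{enumerate}
  \item every closed subset of $\pre{\kappa}{\kappa}$ has the $\kappa$-perfect set property;
  \item $\kappa^{<\kappa} = \kappa$ and every closed subset of $\pre{\kappa}{\kappa}$ satisfies the Hurewicz dichotomy.
\end{enumerate}
Then $\diamondsuit(S)$ holds for every stationary $S \subseteq \kappa$.
\end{thma}

Thus the perfect set property for closed subsets of $\pre{\omega_1}{\omega_1}$ decides several classical independent statements in the same way as $V = L$. It implies that there is a Suslin tree \cite{jensen}, that every Whitehead group of size $\aleph_1$ is free \cite{shelah_whitehead}, and that the nonstationary ideal on $\omega_1$ is nowhere saturated. The open graph and dihypergraph dichotomies for closed sets imply the perfect set property \cite{schlicht_sziraki}, so they also imply $\diamondsuit(S)$ for every stationary $S$. In particular, the weak form $\diamondsuit^i_\kappa$ of diamond, which appears as an additional hypothesis in \cite{schlicht_sziraki} and \cite{casarosa_schlicht}, is automatic when any of these dichotomies holds for all closed sets.

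Shelah \cite{shelah_diamonds} proved that, if $\kappa = \chi^+ = 2^\chi > \omega_1$, then $\diamondsuit(S)$ holds for all stationary $S \subseteq \kappa$ avoiding the cofinality of $\chi$. Theorem A is therefore of interest at $\omega_1$, at the critical cofinality of larger successor cardinals, and at limit cardinals. Cardinal arithmetic alone does not give its conclusion: $\GCH$ is consistent with the failure of diamond on $\omega_1$, on $S^{\omega_2}_{\omega_1}$, and on stationary subsets of successors of singular cardinals (see \cite[\S 1]{rinot}). In the L\'evy collapse, diamond holds because Cohen subsets of $\kappa$ are added. To our knowledge, it was not known whether this feature of the model could be avoided.

The proof has two steps. In Section \ref{section: chains} we show that either hypothesis of Theorem A yields a uniformization principle: every $\Sigma^1_1$ relation on $\pre{\kappa}{\kappa}$ with full domain has a continuous uniformization on some $\kappa$-perfect set. A perfect subset of a closed relation $R$ may lie in a single section of $R$, so we apply the hypothesis instead to the set of infinite $R$-chains. In Section \ref{section: diamond} we use a failure of $\diamondsuit(S)$ to build a closed relation with no such uniformization. Iterating the choice of witnesses $\omega$ times has precedents in the weak diamond theorem of Devlin and Shelah \cite{devlin_shelah} and in the equivalence of $\diamondsuit^*$ and $\diamondsuit^+$ at $\chi^+$ when $\chi^{\aleph_0} = \chi$ (see \cite[\S 1]{rinot}).

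We next ask how much perfectness is needed. V\"a\"an\"anen \cite{vaananen} used games of length $\delta$ to define weaker notions of $\delta$-perfectness, and the resulting $\delta$-perfect set properties are investigated in \cite{lhs}. When $\kappa = \mu^+$, a $\kappa$-Kurepa tree already violates the $(\mu+1)$-perfect set property. Above $\omega_1$, this bounded property is enough for diamond at the critical cofinality.

\begin{thmb}
Let $\mu = \mu^{<\mu}$ be uncountable and let $\kappa = \mu^+$. If every closed subset of $\pre{\kappa}{\kappa}$ has the $(\mu+1)$-perfect set property, then $\diamondsuit(S^\kappa_\mu)$ holds, and hence there is a $\kappa$-Suslin tree.
\end{thmb}

In Section \ref{section: countable} we show that this is false for $\mu = \omega$, and in fact that no countable length suffices.

\begin{thmc}
Assume $\GCH$ and the existence of an inaccessible cardinal. Then some forcing extension satisfies the following:
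\begin{enumerate}
  \item $\GCH$ holds and $\diamondsuit$ fails;
  \item every closed $E \subseteq \pre{\omega_1}{\omega_1}$ has a subset $X$ of size at most $\omega_1$ such that $E \setminus X$ is $\delta$-perfect for all infinite $\delta < \omega_1$;
  \item some closed subset of $\pre{\omega_1}{\omega_1}$ does not have the $\omega_1$-perfect set property.
\end{enumerate}
\end{thmc}

The counterexamples in \cite[Theorem A]{lhs} are trees that contain no copy of $\pre{<\omega+1}{2}$. In the model of Theorem C, every counterexample contains copies of $\pre{<\delta}{2}$ for all countable $\delta$.

The proof of Theorem C relies on a result about \emph{full} trees, those in which at most one branch vanishes at each limit level. Lambie-Hanson and Stejskalov\'a \cite[Theorem C]{lhs} used $\diamondsuit$ to construct full splitting trees of height $\omega_1$ with few cofinal branches, and they forced a model of $\CH$ in which all full splitting trees of height $\omega_1$ contain a copy of $\pre{<\omega_1}{2}$. In Section \ref{section: full} we show that the latter conclusion holds in every model in which $\diamondsuit$ fails.

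\begin{thmd}
$\diamondsuit$ holds if and only if some full splitting tree of height $\omega_1$ contains no copy of $\pre{<\omega_1}{2}$.
\end{thmd}

Section \ref{section: questions} lists some open questions.

\subsection{Notation and conventions}
Throughout, $\kappa$ is a regular uncountable cardinal, and $S^\kappa_\mu = \{\alpha < \kappa \mid \cf(\alpha) = \mu\}$. A \emph{sequence} is a function $\sigma$ whose domain is an ordinal, denoted $\lh(\sigma)$. We write $\sigma \sqsubseteq \tau$ if $\sigma$ is an initial segment of $\tau$, and $\sigma \perp \tau$ if neither is an initial segment of the other. For stationary $S \subseteq \kappa$, the principle $\diamondsuit(S)$ asserts that there is a sequence $\langle A_\alpha \mid \alpha \in S \rangle$ such that $\{\alpha \in S \mid Z \cap \alpha = A_\alpha\}$ is stationary for every $Z \subseteq \kappa$. We write $\diamondsuit$ for $\diamondsuit(\omega_1)$.

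\section{Preliminaries on trees and perfect sets} \label{section: prelim}

By a \emph{tree} we mean a nonempty set of sequences closed under initial segments. The space $\pre{\kappa}{A}$ has basic open sets $N_\sigma = \{x \mid \sigma \sqsubseteq x\}$ for $\sigma \in \pre{<\kappa}{A}$. For nonempty $E \subseteq \pre{\kappa}{A}$, let $T(E)$ be the tree of proper initial segments of elements of $E$. If $E$ is closed, then it equals the set $[T(E)]$ of branches of length $\kappa$ through $T(E)$.

When $|A| = \kappa$, we identify $\pre{\kappa}{A}$ with $\pre{\kappa}{\kappa}$ by means of a bijection between $A$ and $\kappa$. We identify a pair of sequences of the same length with a sequence of pairs, and likewise for $\omega$-tuples. In particular, if $\kappa^{<\kappa} = \kappa$, then $(\pre{\kappa}{\kappa})^2$ and $(\pre{\kappa}{\kappa})^\omega$ are both identified with $\pre{\kappa}{\kappa}$.

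\begin{definition}
Let $\varphi : S \to T$ be a map between trees that is monotone with respect to $\sqsubseteq$.
\begin{enumerate}
  \item $\varphi$ is an \emph{embedding} if it preserves proper extension and $\perp$. If there is such a map, then $T$ \emph{contains a copy of} $S$.
  \item $\varphi$ is a \emph{splitting map} if every $s \in S$ has extensions $s_0, s_1 \in S$ such that $\varphi(s_0) \perp \varphi(s_1)$.
\end{enumerate}
\end{definition}

\begin{lemma} \label{lemma: splitting}
If $\nu$ is regular and $\varphi$ is a splitting map on $\pre{<\nu}{2}$, then there is an embedding $h : \pre{<\nu}{2} \to \pre{<\nu}{2}$ such that $\varphi \circ h$ is an embedding.
\end{lemma}

\begin{proof}
Let $h(\emptyset) = \emptyset$, let $h(s \conc 0)$ and $h(s \conc 1)$ be extensions of $h(s)$ with incomparable $\varphi$-values, and take unions at limits.
\end{proof}

A nonempty closed set $P \subseteq \pre{\kappa}{\kappa}$ is \emph{$\kappa$-perfect} if $T(P)$ is closed under unions of chains of length less than $\kappa$ and every node of $T(P)$ has two incomparable extensions. A set has the \emph{$\kappa$-perfect set property} if it has size at most $\kappa$ or has a $\kappa$-perfect subset. The following is standard; see \cite[\S 2]{hurewicz} and \cite[\S 2]{lhs}.

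\begin{fact} \label{fact: perfect}
If $f : \pre{<\kappa}{2} \to \pre{<\kappa}{\kappa}$ is an embedding, then $f^*(u) = \bigcup_{\alpha < \kappa} f(u \rest \alpha)$ defines a homeomorphism from $\pre{\kappa}{2}$ onto a $\kappa$-perfect set. For a nonempty closed set $E \subseteq \pre{\kappa}{\kappa}$, the following are equivalent: $E$ has a $\kappa$-perfect subset; $T(E)$ contains a copy of $\pre{<\kappa}{2}$; there is a continuous injection from $\pre{\kappa}{2}$ into $E$.
\end{fact}

A set is $K_\kappa$ if it is a union of $\kappa$ sets each of whose open covers has a subcover of size less than $\kappa$. Following \cite{hurewicz}, a set $E \subseteq \pre{\kappa}{\kappa}$ satisfies the \emph{Hurewicz dichotomy} if it is contained in a $K_\kappa$ subset of $\pre{\kappa}{\kappa}$ or contains a closed homeomorphic copy of $\pre{\kappa}{\kappa}$. Closed subsets and continuous images of $K_\kappa$ sets are $K_\kappa$. The space $\pre{\kappa}{\kappa}$ is not $K_\kappa$, since its $K_\kappa$ subsets are eventually bounded.

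\begin{definition}[V\"a\"an\"anen \cite{vaananen}]
Let $E \subseteq \pre{\kappa}{\kappa}$, $x_0 \in E$, and $\omega \leq \delta < \kappa$. In round $\xi$ of the game $\mc V_\delta(E, x_0)$, where $1 \leq \xi < \delta$, Player I chooses $\alpha_\xi < \kappa$, keeping the sequence of these ordinals increasing and continuous. Player II must answer with some $x_\xi \in E$ such that
\[
  x_\xi \neq x_\eta \quad \text{and} \quad x_\xi \rest \alpha_{\eta+1} = x_\eta \rest \alpha_{\eta+1} \qquad \text{for all } \eta < \xi.
\]
Player II wins by answering in every round. A closed set $E$ is \emph{$\delta$-perfect} if Player II has a winning strategy for every $x_0 \in E$. A set has the \emph{$\delta$-perfect set property} if it has size at most $\kappa$ or has a nonempty $\delta$-perfect subset.
\end{definition}

\begin{fact}[see {\cite[\S 3]{lhs}}] \label{fact: game}
Let $\omega \leq \delta < \kappa$. Every $\kappa$-perfect set is $\delta$-perfect. If $E$ is nonempty and $\delta$-perfect, then $T(E)$ contains a copy of $\pre{<\delta}{2}$.
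\end{fact}

\begin{lemma} \label{lemma: arithmetic}
If $\omega \leq \delta \leq \kappa$ and all closed subsets of $\pre{\kappa}{\kappa}$ have the $\delta$-perfect set property, then $\kappa^{<\kappa} = \kappa$.
\end{lemma}

\begin{proof}
For $\alpha < \kappa$, the set of $x \in \pre{\kappa}{\kappa}$ that vanish from $\alpha$ on is closed and discrete, so it has size at most $\kappa$.
\end{proof}

\section{Chains and uniformization} \label{section: chains}

Assume in this section that $\kappa^{<\kappa} = \kappa$. A relation $R \subseteq (\pre{\kappa}{\kappa})^2$ is \emph{total} if for every $x$ there is $y$ with $(x,y) \in R$. Let
\[
  \Ch(R) = \{\langle x_n \mid n < \omega \rangle \mid (x_n, x_{n+1}) \in R \text{ for all } n < \omega\}.
\]
If $R$ is closed, then so is $\Ch(R)$. If $R$ is total, then projection to the coordinate $x_0$ maps $\Ch(R)$ continuously onto $\pre{\kappa}{\kappa}$.

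A map $e$ into a tree of pairs has two coordinates, and we write $e = (f,g)$. We say that $e$ is a \emph{graph embedding} if both $e$ and its first coordinate $f$ are embeddings.

\begin{lemma} \label{lemma: chains}
Let $\nu \leq \kappa$ be regular and uncountable, and let $\iota : \pre{<\nu}{2} \to T(\Ch(R))$ be an embedding, with coordinates $\iota_n$ for $n < \omega$. Then there are $n < \omega$ and an embedding $h : \pre{<\nu}{2} \to \pre{<\nu}{2}$ such that $(\iota_n \circ h, \iota_{n+1} \circ h)$ is a graph embedding into $T(R)$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemma: splitting}, it is enough to find $n$ and $s \in \pre{<\nu}{2}$ such that $t \mapsto \iota_n(s \conc t)$ is a splitting map. If there are none, then we can choose $s_0 \sqsubseteq s_1 \sqsubseteq \cdots$ so that, for each $n$, the sequences $\iota_n(t)$ with $t \sqsupseteq s_n$ are pairwise comparable. Since $\cf(\nu) > \omega$, the union $s$ of the $s_n$ is in $\pre{<\nu}{2}$. Now $\iota(s \conc 0) \perp \iota(s \conc 1)$, so $\iota_n(s \conc 0) \perp \iota_n(s \conc 1)$ for some $n$. This contradicts the choice of $s_n$.
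\end{proof}

Recall that a set is $\Sigma^1_1$ if it is the projection of a closed set along $\pre{\kappa}{\kappa}$.

\begin{theorem} \label{thm: uniformization}
The following are equivalent.
\begin{enumerate}
  \item Every closed subset of $\pre{\kappa}{\kappa}$ that can be mapped continuously onto $\pre{\kappa}{\kappa}$ has a $\kappa$-perfect subset.
  \item For every total closed relation $R$, there is a graph embedding of $\pre{<\kappa}{2}$ into $T(R)$.
  \item For every total $\Sigma^1_1$ relation $R$, there are a $\kappa$-perfect set $P$ and a continuous function $c : P \to \pre{\kappa}{\kappa}$ whose graph is contained in $R$.
\end{enumerate}
\end{theorem}

\begin{proof}
To see that (1) implies (2), apply (1) to $\Ch(R)$ and use Lemma \ref{lemma: chains}.

Assume (2). In proving (3) we may suppose that $R$ is closed, by incorporating the existential witness into the second coordinate. Let $(f,g)$ be a graph embedding into $T(R)$. Then $g^*(u) = \bigcup_{\alpha<\kappa} g(u \rest \alpha)$ is continuous in $u$, and $(f^*(u), g^*(u)) \in R$ for all $u \in \pre{\kappa}{2}$. By Fact \ref{fact: perfect}, we can let $P$ be the range of $f^*$ and let $c = g^* \circ (f^*)^{-1}$.

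Assume (3), and let $\pi$ be a continuous surjection from a closed set $E$ onto $\pre{\kappa}{\kappa}$. The relation $\{(\pi(y), y) \mid y \in E\}$ is closed and total. Any function $c$ as in (3) is then a continuous injection from $P$ into $E$, so Fact \ref{fact: perfect} gives (1).
\end{proof}

\begin{definition}
The \emph{perfect uniformization principle} $\PU_\kappa$ asserts that $\kappa^{<\kappa} = \kappa$ and the equivalent statements of Theorem \ref{thm: uniformization} hold.
\end{definition}

\begin{corollary} \label{cor: pu}
Each of the two hypotheses of Theorem A implies $\PU_\kappa$.
\end{corollary}

\begin{proof}
In both cases $\kappa^{<\kappa} = \kappa$, using Lemma \ref{lemma: arithmetic} in the first. A closed set that maps continuously onto $\pre{\kappa}{\kappa}$ has size greater than $\kappa$ and is not contained in a $K_\kappa$ set. By Fact \ref{fact: perfect}, either hypothesis provides it with a $\kappa$-perfect subset.
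\end{proof}

\section{Diamond from perfect set properties} \label{section: diamond}

In this section we prove Theorems A and B. We continue to assume that $\kappa^{<\kappa} = \kappa$. Let $H = H(\kappa)$. Then $|H| = \kappa$ and $\pre{<\kappa}{H} \subseteq H$, and we work in the space $\pre{\kappa}{H}$.

We first describe the relations to which the previous section will be applied. Call $\tau \in \pre{\alpha}{H}$ \emph{short} if each value of $\tau$ is a pair whose first entry is a sequence of length less than $\alpha$.

\begin{definition} \label{def: relation}
Let $S \subseteq \kappa$ be a stationary set of limit ordinals, and let $\vec F = \langle F_\alpha \mid \alpha \in S \rangle$, where $F_\alpha : \pre{\alpha}{H} \to \pre{\alpha}{H}$. Then $R(\vec F)$ is the set of all $(x,y) \in (\pre{\kappa}{H})^2$ such that
\begin{enumerate}
  \item[(a)] for every $\beta < \kappa$, there are $\gamma < \kappa$ and $i < 2$ with $y(\beta) = (x \rest \gamma, i)$;
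  \item[(b)] for every $\alpha \in S$, if $y \rest \alpha$ is short, then $y \rest \alpha \neq F_\alpha(x \rest \alpha)$.
\end{enumerate}
\end{definition}

\begin{lemma} \label{lemma: total}
$R(\vec F)$ is closed. If $\diamondsuit(S)$ fails, then $R(\vec F)$ is total.
\end{lemma}

\begin{proof}
Any failure of (a) or (b) is witnessed by a proper initial segment of $(x,y)$, so the relation is closed. Suppose that $\diamondsuit(S)$ fails, and fix $x \in \pre{\kappa}{H}$. For $\alpha \in S$, let $A_\alpha$ be the set of $\beta < \alpha$ such that $F_\alpha(x \rest \alpha)(\beta)$ is a pair with second entry $1$. There are $Z \subseteq \kappa$ and a club $D \subseteq \kappa$ such that $Z \cap \alpha \neq A_\alpha$ for all $\alpha \in S \cap D$. Let $z$ be the characteristic function of $Z$, and set
\[
  y(\beta) = \bigl(x \rest \min(D \setminus (\beta+1)),\ z(\beta)\bigr).
\]
Clause (a) is clear. If $\alpha \in S$ and $y \rest \alpha$ is short, then $D \cap \alpha$ is unbounded in $\alpha$, so $\alpha \in D$. Hence $Z \cap \alpha \neq A_\alpha$, which gives (b).
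\end{proof}

It remains to choose $\vec F$ so that $R(\vec F)$ cannot be uniformized on a perfect set. We use the diagonalization familiar from the construction of Bernstein sets.

\begin{lemma} \label{lemma: bernstein}
Let $\chi$ be a cardinal, and let $\mc G$ be a family of at most $\chi$ partial functions from $\pre{\alpha}{H}$ to $\pre{\alpha}{H}$, each of size at least $\chi$. Then some $F : \pre{\alpha}{H} \to \pre{\alpha}{H}$ agrees with every member of $\mc G$ at some point.
\end{lemma}

\begin{proof}
Enumerate $\mc G$ in order type at most $\chi$, and recursively choose pairwise distinct points $\sigma_\Gamma \in \mathrm{dom}(\Gamma)$ for $\Gamma \in \mc G$. Let $F(\sigma_\Gamma) = \Gamma(\sigma_\Gamma)$, and define $F$ arbitrarily elsewhere.
\end{proof}

The next lemma uses the sequences all of whose proper initial segments appear early in a fixed enumeration, as in Gregory's work on diamond \cite{gregory}. We do not need to know how many such sequences there are. The same set supplies both the codes for the functions to be diagonalized against and the points at which to do so.

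\begin{lemma} \label{lemma: prediction}
There are functions $F_\alpha : \pre{\alpha}{H} \to \pre{\alpha}{H}$, for limit $\alpha < \kappa$, with the following property. For every graph embedding $e : \pre{<\kappa}{2} \to \pre{<\kappa}{(H^2)}$, there is a club of $\alpha < \kappa$ for which some pair $(\sigma, \tau)$ of length $\alpha$ satisfies:
\begin{enumerate}
  \item $(\sigma, \tau)$ is an initial segment of a value of $e$;
  \item $\tau = F_\alpha(\sigma)$;
  \item the range of $\tau$ is contained in some $M \prec H$ with $M \cap \kappa = \alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\langle a_\xi \mid \xi < \kappa \rangle$ enumerate $H$ without repetitions. For limit $\alpha < \kappa$, put
\[
  M_\alpha = \{a_\xi \mid \xi < \alpha\} \quad \text{and} \quad
  B_\alpha = \{u \in \pre{\alpha}{2} \mid u \rest \beta \in M_\alpha \text{ for all } \beta < \alpha\}.
\]
For $v \in B_\alpha$, let $e_v = \{a_\xi \mid v(\xi) = 1\}$. Call $v$ \emph{good} if $e_v$ is a monotone function from $\pre{<\alpha}{2} \cap M_\alpha$ to $\pre{<\kappa}{(H^2)}$ and the set
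\[
  \Gamma_v = \Bigl\{ \bigcup_{\beta < \alpha} e_v(u \rest \beta) \Bigm| u \in B_\alpha \Bigr\},
\]
viewed as a set of pairs of sequences, is a partial function from $\pre{\alpha}{H}$ to $\pre{\alpha}{H}$ of size $|B_\alpha|$. Lemma \ref{lemma: bernstein}, with $\chi = |B_\alpha|$, gives $F_\alpha$ agreeing somewhere with $\Gamma_v$ for every good $v \in B_\alpha$.

Let $e = (f,g)$ be a graph embedding. As a set of ordered pairs, $e$ is a subset of $H$. Define $w \in \pre{\kappa}{2}$ by letting $w(\xi) = 1$ if and only if $a_\xi \in e$. There is a club of limit ordinals $\alpha$ such that
\[
  w \rest \alpha \in B_\alpha, \qquad M_\alpha \prec (H, \in, e), \qquad M_\alpha \cap \kappa = \alpha.
\]
Fix such an $\alpha$, and let $v = w \rest \alpha$. By elementarity, $e_v = e \cap M_\alpha$ is the restriction of $e$ to $\pre{<\alpha}{2} \cap M_\alpha$. If $u \in B_\alpha$ and $\beta < \alpha$, then $e(u \rest \beta)$ lies in $M_\alpha$ and has length at least $\beta$. Therefore $\bigcup_{\beta < \alpha} e(u \rest \beta)$ has length exactly $\alpha$, and all of its entries lie in $M_\alpha$. Since $f$ preserves $\perp$, different $u \in B_\alpha$ give unions with different first coordinates. Thus $v$ is good.

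Choose $(\sigma, \tau) \in \Gamma_v$ with $\tau = F_\alpha(\sigma)$, and let $u \in B_\alpha$ be the sequence from which it arises. Then $(\sigma, \tau) \sqsubseteq e(u)$, and $M_\alpha$ witnesses (3).
\end{proof}

In view of Corollary \ref{cor: pu}, the next theorem completes the proof of Theorem A.

\begin{theorem} \label{thm: main}
$\PU_\kappa$ implies $\diamondsuit(S)$ for every stationary $S \subseteq \kappa$.
\end{theorem}

\begin{proof}
We may assume that $S$ consists of limit ordinals. Let $\vec F = \langle F_\alpha \mid \alpha \in S \rangle$ be given by Lemma \ref{lemma: prediction}, and let $R = R(\vec F)$. If $\diamondsuit(S)$ fails, then $R$ is closed and total by Lemma \ref{lemma: total}, so there is a graph embedding $e : \pre{<\kappa}{2} \to T(R)$. Choose $\alpha \in S$ and $(\sigma, \tau)$ as in Lemma \ref{lemma: prediction}. By (1), $(\sigma, \tau) \in T(R)$. In particular, each value of $\tau$ has the form $(\rho, i)$ for a sequence $\rho$, and (3) implies that $\lh(\rho) < \alpha$. So $\tau$ is short and $\tau = F_\alpha(\sigma)$, contradicting Definition \ref{def: relation}(b).
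\end{proof}

\begin{corollary}
If $\kappa^{<\kappa} = \kappa$ and $\diamondsuit(S)$ fails for some stationary $S \subseteq \kappa$, then there is a tree $T \subseteq \pre{<\kappa}{\kappa}$ such that $[T]$ maps continuously onto $\pre{\kappa}{\kappa}$ but $T$ contains no copy of $\pre{<\kappa}{2}$. \qed
\end{corollary}

\begin{remark}
When $\kappa^{<\kappa} = \kappa$, it suffices in Theorem A(1) to consider closed subsets of $\pre{\kappa}{2}$. Indeed, $\pre{\kappa}{\kappa}$ is homeomorphic to the set of elements of $\pre{\kappa}{2}$ with unbounded support. The complement of this set has size $\kappa$, and a $\kappa$-perfect set has a $\kappa$-perfect subset avoiding any given $\kappa$ points. Hence, at an inaccessible cardinal $\kappa$, the perfect subtree property of Hayut and M\"uller \cite{hayut_muller} implies $\diamondsuit(S)$ for all stationary $S \subseteq \kappa$.
\end{remark}

The conclusion of Theorem \ref{thm: main} cannot be strengthened to $\diamondsuit^*(S)$.

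\begin{proposition}
$\PU_{\omega_1}$ implies that $\diamondsuit^*(S)$ fails for every stationary $S \subseteq \omega_1$.
\end{proposition}

\begin{proof}
Suppose that $\langle \mc A_\alpha \mid \alpha \in S \rangle$ is a sequence of countable sets such that every $x \in \pre{\omega_1}{\omega_1}$ satisfies $x \rest \alpha \in \mc A_\alpha$ for all $\alpha \in S$ in some club. Then
\[
  R = \{(x,y) \mid \forall \alpha \in S\ (y[\alpha] \subseteq \alpha \rightarrow x \rest \alpha \in \mc A_\alpha)\}
\]
is closed and total. Let $e$ be a graph embedding of $\pre{<\omega_1}{2}$ into $T(R)$, and take a countable $M \prec H(\omega_2)$ with $e \in M$ and $\alpha = M \cap \omega_1 \in S$. Uncountably many $u \in \pre{\alpha}{2}$ have all of their proper initial segments in $M$. Each gives a pair $(\sigma_u, \tau_u) = \bigcup_{\beta<\alpha} e(u \rest \beta)$ in $T(R)$ with $\tau_u \in \pre{\alpha}{\alpha}$. The sequences $\sigma_u$ are distinct and all belong to $\mc A_\alpha$, a contradiction.
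\end{proof}

We turn to Theorem B. Here the embedding is bounded in $\kappa$, and shortness will come from clause (a) of Definition \ref{def: relation} rather than from elementarity.

\begin{proof}[Proof of Theorem B]
By Lemma \ref{lemma: arithmetic}, $\kappa^{<\kappa} = 2^\mu = \kappa$. Let $S = S^\kappa_\mu$. For a graph embedding $e : \pre{<\mu}{2} \to \pre{<\kappa}{(H^2)}$, let
\[
  \Gamma_e = \Bigl\{ \bigcup_{\beta < \mu} e(u \rest \beta) \Bigm| u \in \pre{\mu}{2} \Bigr\}.
\]
Each $\Gamma_e$ is a function of size $2^\mu = \kappa$. Since $2^{<\mu} = \mu$, there are at most $\kappa$ such $e$. By Lemma \ref{lemma: bernstein}, for each $\alpha \in S$ there is $F_\alpha$ agreeing somewhere with every $\Gamma_e$ all of whose members have length $\alpha$. Let $R = R(\vec F)$.

Suppose that $\diamondsuit(S)$ fails. Then $R$ is total, so $|\Ch(R)| > \kappa$, and Fact \ref{fact: game} gives an embedding $\iota : \pre{<\mu+1}{2} \to T(\Ch(R))$. Lemma \ref{lemma: chains}, applied to the restriction of $\iota$ to $\pre{<\mu}{2}$, gives a graph embedding $e : \pre{<\mu}{2} \to T(R)$. Because $\iota$ is also defined on $\pre{\mu}{2}$, we have $\Gamma_e \subseteq T(R)$. These properties of $e$ are preserved when we precompose it with an embedding of $\pre{<\mu}{2}$ into itself.

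For $s \in \pre{<\mu}{2}$, let $\alpha(s) = \sup\{\lh(e(t)) \mid t \sqsupseteq s\} < \kappa$. Passing to the cone above a node that minimizes $\alpha(s)$, we may assume that $\alpha(s)$ has a constant value $\alpha$. All values of $e$ have length less than $\alpha$, since $e$ preserves proper extension, and $\alpha$ is a limit ordinal. If $\cf(\alpha) < \mu$, then we could build a chain of length $\cf(\alpha)$ whose union $t$ satisfies $\lh(e(t)) \geq \alpha$. Hence $\alpha \in S$. Let $\langle \alpha_\beta \mid \beta < \mu \rangle$ be increasing and cofinal in $\alpha$. Precomposing once more, we may assume that $\lh(e(t)) \geq \alpha_{\lh(t)}$ for all $t$, so that every member of $\Gamma_e$ has length $\alpha$.

There is now $u \in \pre{\mu}{2}$ such that $(\sigma, \tau) = \bigcup_{\beta < \mu} e(u \rest \beta)$ satisfies $\tau = F_\alpha(\sigma)$. We show that $\tau$ is short. Write $e = (f,g)$, fix $\xi < \alpha$, and let $\tau(\xi) = (\rho, i)$. Choose a proper initial segment $t$ of $u$ with $\lh(e(t)) > \xi$. By Definition \ref{def: relation}(a), both $f(t \conc 0)$ and $f(t \conc 1)$ are comparable with $\rho$. They are incomparable with each other and have length less than $\alpha$, so $\lh(\rho) < \alpha$. As $(\sigma, \tau) \in T(R)$, this contradicts Definition \ref{def: relation}(b).

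Thus $\diamondsuit(S^\kappa_\mu)$ holds. Together with $\mu^{<\mu} = \mu$, it yields a $\kappa$-Suslin tree by Jensen's construction \cite{jensen}.
\end{proof}

\section{Full trees and diamond} \label{section: full}

A \emph{vanishing branch} of a tree $Q$ is a sequence $b \notin Q$ of limit length all of whose proper initial segments are in $Q$.

\begin{definition}
A tree $Q$ of countable sequences of ordinals is \emph{almost full} if every node has two incomparable extensions and, for each limit $\alpha < \omega_1$, only countably many vanishing branches have length $\alpha$.
\end{definition}

A full splitting tree of height $\omega_1$, that is, a full tree in which every node has at least two immediate successors, is almost full. Nothing is lost by considering only trees of sequences: in an abstract full splitting tree we may keep one root and, at limit levels, one node on top of each non-vanishing branch.

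\begin{lemma} \label{lemma: many}
Let $Q$ be almost full, let $\varphi$ be a splitting map on $Q$, and let $t \in Q$. Then $t$ has $2^{\aleph_0}$ extensions in $Q$ whose $\varphi$-values are pairwise incomparable. Moreover, $t$ has extensions in $Q$ of arbitrarily large countable length.
\end{lemma}

\begin{proof}
Choose $t_s \in Q$ for $s \in \pre{<\omega}{2}$ so that $t_\emptyset = t$ and $t_{s \conc 0}, t_{s \conc 1}$ are extensions of $t_s$ with incomparable $\varphi$-values. The unions $\bigcup_n t_{r \rest n}$ for $r \in \pre{\omega}{2}$ are distinct, and their lengths have a countable bound. Hence all but countably many of them are in $Q$, which proves the first assertion. Given $\alpha < \omega_1$, one of these extensions lies on no vanishing branch of length at most $\alpha$. It can be extended recursively to length at least $\alpha$.
\end{proof}

Devlin \cite{devlin} showed that $\diamondsuit$ follows from the existence of a sequence that guesses every element of $\pre{\omega_1}{2}$ at a single infinite ordinal. The following theorem extends that result from branches to perfect subtrees.

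\begin{theorem} \label{thm: full}
Suppose that $\diamondsuit$ fails. If $Q$ is almost full and $\varphi$ is a splitting map on $Q$, then there is an embedding $h : \pre{<\omega_1}{2} \to Q$ such that $\varphi \circ h$ is an embedding.
\end{theorem}

\begin{proof}
Since $|\pre{<\omega_1}{2}| = 2^{\aleph_0}$, Lemma \ref{lemma: many} lets us fix, for each $t \in Q$, extensions $t^{\rho, r} \in Q$ indexed by $\rho \in \pre{<\omega_1}{2}$ and $r \in \pre{\omega}{2}$, with pairwise incomparable $\varphi$-values. These extensions are themselves pairwise incomparable.

We decode each vanishing branch $b$ as follows. Let $t_0 = \emptyset$. If $t_\xi \in Q$ and there is a (necessarily unique) pair $(\rho, r)$ with $t_\xi^{\rho, r} \sqsubseteq b$, then let $t_{\xi+1} = t_\xi^{\rho, r}$ and $\rho_\xi = \rho$; otherwise stop. Take unions at limit stages. Let $d(b)$ be the union of the sequences $\rho_\xi$ obtained in this way. For each $\alpha < \omega_1$, the set
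\[
  \mc A_\alpha = \{d(b) \mid b \text{ is a vanishing branch of length } \alpha\}
\]
is countable. By Kunen's theorem that $\diamondsuit$ is equivalent to its version with countably many guesses \cite[Chapter II, \S 7]{kunen}, there are $z \in \pre{\omega_1}{2}$ and a club $D$ such that $z \rest \alpha \notin \mc A_\alpha$ for all $\alpha \in D$. For $t \in Q$, let $\gamma(t) = \min(D \setminus (\lh(t) + 1))$.

Let $h(\emptyset) = \emptyset$. Given $t = h(s)$, let $h(s \conc 0)$ and $h(s \conc 1)$ be two distinct nodes of the form $t^{z \rest \gamma(t), r}$ that lie on no vanishing branch of length at most $\gamma(t)$. This is possible because there are only countably many such branches. If $s$ has limit length, let $h(s) = b = \bigcup_{\xi < \lh(s)} h(s \rest \xi)$.

We need only check that $b \in Q$. Suppose not, and let $\alpha = \lh(b)$. For each $\xi < \lh(s)$, the node $h(s \rest (\xi+1))$ lies on the vanishing branch $b$, so $\gamma(h(s \rest \xi)) < \alpha$. These elements of $D$ are therefore cofinal in $\alpha$, and $\alpha \in D$. The decoding of $b$ produces $t_\xi = h(s \rest \xi)$ and $\rho_\xi = z \rest \gamma(t_\xi)$ for $\xi < \lh(s)$, and then stops. Hence $z \rest \alpha = d(b) \in \mc A_\alpha$, a contradiction.
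\end{proof}

\begin{proof}[Proof of Theorem D]
If $\diamondsuit$ fails, apply Theorem \ref{thm: full} with $\varphi$ the identity. For the converse, given $\vec a = \langle a_\alpha \mid \alpha < \omega_1 \rangle$ with $a_\alpha \in \pre{\alpha}{2}$, let
\[
  Q(\vec a) = \{s \in \pre{<\omega_1}{2} \mid s \rest \alpha \neq a_\alpha \text{ for all limit } \alpha \leq \lh(s)\}.
\]
This tree is full and splitting, and it has height $\omega_1$ by Lemma \ref{lemma: many}. If $\vec a$ is a $\diamondsuit$-sequence, then it has no cofinal branch.
\end{proof}

\section{Games of countable length} \label{section: countable}

In this section we prove Theorem C. As in the proof of \cite[Theorem B]{lhs}, the moves of Player II will be interpretations of one name by different generic filters. Our forcing is not countably closed, so we need another way to pass through limit rounds. We will arrange that the filters stabilize on longer and longer initial segments of the iteration.

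A \emph{full iteration} is a countable support iteration $\langle \P_i, \dot Q_j \mid i \leq \gamma,\ j < \gamma \rangle$ in which each $\dot Q_j$ is forced to be an almost full tree, with longer sequences being stronger. We regard $\P_i$ as a subset of $\P_\gamma$. For a generic filter $G$, we write $G_i$ for $G \cap \P_i$ and $g_j$ for the branch added at coordinate $j$. Note that $p \in G$ if and only if $p(j)^{G_j} \sqsubseteq g_j$ for all $j$ in the support of $p$. In particular, for limit $\gamma$, we have $p \in G$ if and only if $p \rest i \in G_i$ for all $i < \gamma$.

We use the following results on iterated forcing; see \cite{abraham}, \cite{baumgartner} and \cite{shelah_proper}. Here $M$ ranges over countable elementary submodels of a large $H(\theta)$ containing the relevant forcing.

\begin{fact} \label{fact: iteration}
Let $\P_\gamma$ be a countable support iteration of proper forcings. Then $\P_\gamma$ is proper, and the following hold.
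\begin{enumerate}
  \item In $V[G_i]$, the quotient $\P_\gamma / G_i$ is equivalent to the countable support iteration of the remaining iterands.
  \item Let $i \leq j \leq \gamma$ be in $M$, and let $q$ be an $(M, \P_i)$-generic condition forcing that $\dot p \in \P_j \cap M$ and $\dot p \rest i \in \dot G_i$. Then there is an $(M, \P_j)$-generic $q'$ such that $q' \rest i = q$ and $q' \Vdash \dot p \in \dot G_j$.
  \item Suppose that each iterand $Q$ is forced to be atomless, $\alpha$-proper for all $\alpha < \omega_1$, and such that, for every $M$, all but countably many $M$-generic filters on $Q \cap M$ have a lower bound in $Q$. Then $\P_\gamma$ adds no countable sequences of ordinals.
\end{enumerate}
\end{fact}

Clause (3) is Shelah's theorem on iterating without adding reals (\cite[Chapter V, \S 7]{shelah_proper}, \cite[\S 5]{abraham}), applied to the simple, countably complete completeness system given by the co-countable sets of generic filters.

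\begin{lemma} \label{lemma: nnr}
Full iterations are proper and add no countable sequences of ordinals.
\end{lemma}

\begin{proof}
Let $Q$ be almost full. By Lemma \ref{lemma: many}, an $M$-generic filter on $Q \cap M$ consists of the proper initial segments of a sequence of length $M \cap \omega_1$. It has a lower bound unless this sequence is one of countably many vanishing branches.

For $\alpha$-properness, let $\langle M_\eta \mid \eta \leq \alpha \rangle$ be a continuous chain of models with $\langle M_\eta \mid \eta \leq \xi \rangle \in M_{\xi+1}$ for $\xi < \alpha$, and let $t \in Q \cap M_0$. Say that a node is generic for $M_\eta$ if it has an initial segment in $D \cap M_\eta$ for every dense $D \in M_\eta$. We show by induction on $\alpha$ that some extension of $t$ is generic for every $M_\eta$. Let $\{b_n \mid n < \omega\}$ include all vanishing branches of length $M_\alpha \cap \omega_1$. We build an increasing sequence of nodes $t_n \in M_\alpha$ above $t$ with $t_n \not\sqsubseteq b_n$. This last requirement can always be met within a given model, by passing to one of two incomparable extensions.

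If $\alpha$ is zero or a successor, use the induction hypothesis and elementarity to start above a node of $M_\alpha$ that is generic for all earlier models, and let the $t_n$ meet the dense sets in $M_\alpha$. If $\alpha$ is a limit, fix $\langle \alpha_n \mid n < \omega \rangle$ increasing and cofinal in $\alpha$. Apply the induction hypothesis to the successive intervals of the chain to choose $t_n \in M_{\alpha_n + 1}$ generic for all $M_\eta$ with $\eta \leq \alpha_n$. In either case, $\bigcup_n t_n$ has length $M_\alpha \cap \omega_1$ and is not a vanishing branch, so it is as required. Now apply Fact \ref{fact: iteration}(3).
\end{proof}

The next lemma provides lower bounds at limit rounds. The filters $K_i$ in its statement belong to an outer model of $V$, and they need not combine to a $\P_\gamma$-generic filter.

\begin{lemma} \label{lemma: thread}
In $V$, let $\P_\gamma$ be a full iteration with $\cf(\gamma) = \omega$, and let $A \subseteq \P_\gamma$ be countable. For $i < \gamma$, let $K_i$ be $\P_i$-generic over $V$. Suppose that $K_i = K_j \cap \P_i$ for $i < j < \gamma$ and that $p \rest i \in K_i$ for all $p \in A$ and $i < \gamma$. Then, for every $i < \gamma$, there is $q \in \P_\gamma$ such that $q \rest i \in K_i$ and $q \Vdash A \subseteq \dot G$.
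\end{lemma}

\begin{proof}
In $V$, write $A = \{p_m \mid m < \omega\}$ and fix $\langle \gamma_n \mid n < \omega \rangle$ increasing and cofinal in $\gamma$, with $\gamma_0 = i$. Let $\B_n$ be the Boolean completion of $\P_{\gamma_n}$, and let $\pi_n : \B_{n+1} \to \B_n$ be the projection, so that
\[
  \pi_n(b) = \bigvee \{p \rest \gamma_n \mid p \in \P_{\gamma_{n+1}},\ p \leq b\}.
\]
Still in $V$, define
\[
  b^0_n = \bigwedge_{m \leq n} p_m \rest \gamma_n, \qquad b^{\xi+1}_n = b^\xi_n \wedge \pi_n(b^\xi_{n+1}),
\]
and take meets at limit $\xi$. By induction on $\xi$, every $b^\xi_n$ belongs to the ultrafilter generated by $K_{\gamma_n}$. Here we use the coherence of the filters at successor steps and their genericity over $V$ at limit steps. The recursion stabilizes at a sequence $\langle b_n \mid n < \omega \rangle \in V$ with $b_n \leq \pi_n(b_{n+1})$ for all $n$.

Let $r \in \P_i$ be any condition below $b_0$. Choose $M$ containing $r$, the iteration, and the sequences $\langle \gamma_n \rangle$ and $\langle b_n \rangle$, and let $q_0 \leq r$ be $(M, \P_i)$-generic. Suppose that $q_n \leq b_n$ is $(M, \P_{\gamma_n})$-generic. Then $q_n$ forces that there is $p \in \P_{\gamma_{n+1}} \cap M$ with $p \leq b_{n+1}$ and $p \rest \gamma_n \in \dot G_{\gamma_n}$. By Fact \ref{fact: iteration}(2), there is an $(M, \P_{\gamma_{n+1}})$-generic $q_{n+1} \leq b_{n+1}$ with $q_{n+1} \rest \gamma_n = q_n$. The condition $q = \bigcup_n q_n$ forces $p_m \rest \gamma_n \in \dot G$ whenever $m \leq n$, so it forces $A \subseteq \dot G$.

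We have shown that $\{q \rest i \mid q \Vdash A \subseteq \dot G\}$ is dense below $b_0$. It therefore meets $K_i$.
\end{proof}

We also need to repeat a full iteration over a larger model.

\begin{lemma} \label{lemma: transfer}
Let $V_1$ be a forcing extension of $V_0$ with no new countable sequences of ordinals, and let $\P_\gamma$ be a full iteration in $V_0$. Then, in $V_1$, there are a full iteration $\P^*_\gamma$ and a map $p \mapsto p^*$ from $\P_\gamma$ to $\P^*_\gamma$ such that, whenever $G^*$ is $\P^*_\gamma$-generic over $V_1$, the set $G = \{p \mid p^* \in G^*\}$ is a $\P_\gamma$-generic filter over $V_0$ that gives the same branches as $G^*$.
\end{lemma}

\begin{proof}
We define $\P^*_i$ and prove the conclusion for $\P_i$ by recursion on $i \leq \gamma$. Once this has been done for $j$, let $\dot Q^*_j$ name the tree $\dot Q_j^{G_j}$. By Lemma \ref{lemma: nnr}, the models $V_0[G_j]$ and $V_1[G^*_j]$ have the same countable sequences of ordinals, so this tree is almost full in $V_1[G^*_j]$. Let $p^*$ have the same support as $p$, with $p^*(j)$ naming $p(j)^{G_j}$. The map preserves the order and commutes with restrictions. The successor step is immediate, since a branch generic over $V_1[G^*_j]$ is generic over $V_0[G_j]$.

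Let $i$ be a limit ordinal, and let $G^*$ be $\P^*_i$-generic over $V_1$. We first observe:
\begin{itemize}
  \item[$(*)$] If $A \subseteq G$ is countable in $V_1[G^*]$, then $A \in V_0$ and some $q \in \P_i$ forces over $V_0$ that $A \subseteq \dot G$.
\end{itemize}
Indeed, $A$ is a countable set in $V_0$ by Lemma \ref{lemma: nnr}. If $\cf(i) = \omega$, apply Lemma \ref{lemma: thread} to the filters $G_j$ for $j < i$. Otherwise $A \subseteq G_j$ for some $j < i$, and some element of $G_j$ forces this.

The set $G$ is upward closed, and its elements are pairwise compatible by $(*)$. It therefore suffices to show that $\{p^* \mid p \in D\}$ is predense in $\P^*_i$ for every dense $D \subseteq \P_i$ in $V_0$. This follows once we show that, for every $r \in \P^*_i$, there is $q \in \P_i$ with $q^* \Vdash r \in \dot G^*$.

Fix $r$, and take $G^*$ containing it. In $V_1[G^*]$, choose a countable $A^* \subseteq G^*$ containing $r$ such that, for every $s \in A^*$ and every $j$ in the support of $s$, some element of $A^* \cap \P^*_j$ decides $s(j)$, say as $t_{s,j}$. Both $A^*$ and the family of the $t_{s,j}$ belong to $V_1$. Since $t_{s,j} \sqsubseteq g_j$, some element of $G_{j+1}$ forces $t_{s,j} \sqsubseteq \dot g_j$ over $V_0$. By $(*)$, a single $q \in \P_i$ forces all of these statements, and then $q \rest (j+1)$ forces those concerning $\dot g_j$.

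Let $H^*$ be any $\P^*_i$-generic filter over $V_1$ containing $q^*$, with branches $h_j$. By the induction hypothesis, $t_{s,j} \sqsubseteq h_j$ for all relevant $s$ and $j$. We check by induction on $j \leq i$ that $s \rest j \in H^*$ for all $s \in A^*$. Limit steps are immediate. If this holds at $j$ and $j$ is in the support of $s$, then the condition in $A^*$ deciding $s(j)$ is in $H^*$. Hence $s(j)^{H^*_j} = t_{s,j} \sqsubseteq h_j$, and $s \rest (j+1) \in H^*$. In particular, $r \in H^*$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $\lambda$ be inaccessible. We define a full iteration $\P_\lambda$ as a concatenation of blocks, each of length less than $\lambda$. The block beginning at stage $\varepsilon$ performs one of the following tasks.
\begin{enumerate}
  \item[(a)] Given an infinite cardinal $\chi < \lambda$, force with $\pre{<\omega_1}{\chi}$.
  \item[(b)] Given a $\P_\varepsilon$-name for a sequence $\vec a$, force with the tree $Q(\vec a)$ from the proof of Theorem D.
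  \item[(c)] Given $i < \gamma \leq \varepsilon$ and a $\P_\varepsilon$-name for a filter $K$ that is $\P_i$-generic over $V$, view $\P_\gamma / K$ as a full iteration in $V[K]$. Apply Lemma \ref{lemma: transfer} to it, with $V_0 = V[K]$ and $V_1 = V[G_\varepsilon]$, and let the block consist of the iterands of the resulting iteration.
\end{enumerate}
Every proper initial segment of $\P_\lambda$ has size less than $\lambda$, up to equivalence of names. Hence $\P_\lambda$ has size $\lambda$ and the $\lambda$-cc, and every subset of $V$ of size less than $\lambda$ in the extension appears at an intermediate stage. By bookkeeping, we arrange that each task arising at some stage is performed unboundedly often.

Let $G$ be $\P_\lambda$-generic and let $W = V[G]$. By Lemma \ref{lemma: nnr}, $W$ has no new countable sequences of ordinals. The tasks (a) ensure that $\lambda = \omega_2^W$, and $\GCH$ holds in $W$. The tasks (b) ensure that $\diamondsuit$ fails in $W$. This proves clause (1) of the theorem, and clause (3) follows by Theorem A. The tasks (c) give the following.

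\begin{claim} \label{claim: generics}
Let $i < \gamma < \lambda$, let $K \in W$ be $\P_i$-generic over $V$, and let $p \in \P_\gamma$ satisfy $p \rest i \in K$. Then there is $H \in W$ that is $\P_\gamma$-generic over $V$, with $p \in H$ and $H_i = K$.
\end{claim}

\begin{proof}
The filter $K$ appears at an intermediate stage, and unboundedly many later blocks perform task (c) for $i$, $\gamma$ and $K$. By Fact \ref{fact: iteration}(1) and Lemma \ref{lemma: transfer}, each of these blocks adds a $\P_\gamma$-generic filter over $V$ extending $K$, and some condition in the block forces this filter to contain $p$. Since conditions in $\P_\lambda$ have bounded support, the claim follows by density.
\end{proof}

Work in $W$, and let $E \subseteq \pre{\omega_1}{\omega_1}$ be closed. Let $X$ be the union of those sets $E \cap N_\sigma$ that have size at most $\omega_1$. By $\CH$, $|X| \leq \omega_1$. The set $E' = E \setminus X$ is closed, and each of its nonempty relatively open subsets has size $\omega_2$. Fix $x_0 \in E'$, an infinite $\delta < \omega_1$, and a first move $\alpha_1$ of Player I in $\mc V_\delta(E', x_0)$. We describe how Player II wins.

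Let $T = T(E')$ and $\sigma = x_0 \rest \alpha_1$, and fix $\beta < \lambda$ with $T, x_0 \in V[G_\beta]$. Fewer than $\lambda$ elements of $E'$ lie in $V[G_\beta]$, so there is $b \in E' \cap N_\sigma$ outside this model. Let $\gamma$ be least such that $b \in V[G_\gamma]$; then $\beta < \gamma < \lambda$. Choose a $\P_\beta$-name $\dot T$ for $T$, a $\P_\gamma$-name $\dot b$ for $b$, and $p_1 \in G_\gamma$ forcing that
\[
  \dot b \in [\dot T], \qquad \sigma \sqsubseteq \dot b, \qquad \dot b \notin V[\dot G_i] \text{ for all } i < \gamma.
\]

\smallskip
\textbf{Case 1: $\gamma = i + 1$.} In $V[G_i]$, let $t_0 = p_1(i)^{G_i}$, and let $Q$ be the set of nodes of $\dot Q_i^{G_i}$ comparable with $t_0$. For $t \in Q$, let $\varphi(t)$ be the longest initial segment of $\dot b$ decided by $t \cup t_0$. Since $\dot b$ is forced to be new, $\varphi$ is a splitting map from $Q$ to $T$, and all of its values extend $\sigma$. The tree $Q$ remains almost full in $W$, where $\diamondsuit$ fails. By Theorem \ref{thm: full}, $E' \cap N_\sigma$ has an $\omega_1$-perfect subset $P$, and we may assume that $x_0 \notin P$. Player II chooses any $x_1 \in P$ and then wins by playing inside $P$, using Fact \ref{fact: game}.

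\smallskip
\textbf{Case 2: $\gamma$ is a limit ordinal.} For $p \leq p_1$, let $b_p$ be the longest initial segment of $\dot b$ decided by $p$. If $H \in W$ is $\P_\gamma$-generic over $V$ with $p_1 \in H$ and $H_\beta = G_\beta$, then
\[
  \dot b^H = \bigcup \{b_p \mid p \in H,\ p \leq p_1\}
\]
belongs to $E' \cap N_\sigma$ and differs from $x_0$.

Fix an injection $n : \delta \to \omega$. If $\cf(\gamma) = \omega$, fix also an increasing sequence $\langle \gamma_m \mid m < \omega \rangle$ cofinal in $\gamma$, with $\gamma_0 \geq \beta$. In round $\xi$, Player II chooses a condition $p_\xi \leq p_1$ and a $\P_\gamma$-generic filter $H^\xi$ over $V$ containing $p_\xi$, and plays $x_\xi = \dot b^{H^\xi}$. Player II then records an ordinal $j_\xi \in [\beta, \gamma)$. If $\cf(\gamma) = \omega$, this is $\gamma_{n(\xi)}$. Otherwise, $j_\xi$ is chosen above all earlier $j_\eta$ and so that $p_\xi \in \P_{j_\xi}$. The ordinal
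\[
  i_\xi = \max\bigl(\{\beta\} \cup \{j_\eta \mid 1 \leq \eta < \xi,\ n(\eta) < n(\xi)\}\bigr)
\]
is the maximum of a finite set and is known at the start of round $\xi$. Player II begins with $p_1$ and $H^1 = G_\gamma$, and maintains the following for $\xi > 1$:
\begin{enumerate}
  \item[(i)] $p_\xi \Vdash p_\eta \in \dot G$ whenever $1 \leq \eta < \xi$;
  \item[(ii)] if $\xi = \eta + 1$, then $x_\eta \rest \alpha_\xi \sqsubseteq b_{p_\xi}$, $b_{p_\xi} \perp x_\eta$, and $H^\xi_{i_\xi} = H^\eta_{i_\xi}$;
  \item[(iii)] if $\xi$ is a limit, then $H^\xi_{i_\xi} = H^\eta_{i_\xi}$ for all sufficiently large $\eta < \xi$.
\end{enumerate}
By induction on $\xi$, clauses (ii) and (iii) imply that
\begin{equation} \label{eq: agree}
  \text{if } 1 \leq \eta \leq \xi \text{ and } i \leq i_\zeta \text{ for all } \zeta \in (\eta, \xi], \text{ then } H^\eta_i = H^\xi_i.
\end{equation}
In particular, $H^\xi_\beta = G_\beta$, so $x_\xi \in (E' \cap N_\sigma) \setminus \{x_0\}$. If $1 \leq \eta < \xi$, then $p_{\eta+1} \in H^\xi$. By (ii), $x_\xi$ therefore differs from $x_\eta$ and agrees with it below $\alpha_{\eta+1}$. Thus all moves are legal, and it remains to show that the construction can be continued.

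Suppose that $\xi = \eta + 1$, and let $K = H^\eta_{i_\xi}$. Choose $p' \leq p_\eta$ in $H^\eta$ with $x_\eta \rest \alpha_\xi \sqsubseteq b_{p'}$. Consider the sequences $b_p$ for $p \leq p'$ with $p \rest i_\xi \in K$. If they were all initial segments of $x_\eta$, then their union would be $x_\eta$, so $x_\eta \in V[K]$, contrary to $p_1 \in H^\eta$. Let $p_\xi$ be such a condition with $b_{p_\xi} \perp x_\eta$, and obtain $H^\xi$ from Claim \ref{claim: generics}.

Suppose that $\xi$ is a limit, and let $\gamma' = \sup_{1 \leq \eta < \xi} j_\eta$. If $\cf(\gamma) = \omega$, then $\gamma' = \gamma$; otherwise the $j_\eta$ are strictly increasing. In both cases $\cf(\gamma') = \omega$, $i_\xi < \gamma'$, and $A = \{p_\eta \mid 1 \leq \eta < \xi\}$ is a subset of $\P_{\gamma'}$. The set $A$ belongs to $V$ and is countable there. For each $\eta$ with $1 \leq \eta < \xi$, only finitely many $\zeta$ satisfy $n(\zeta) < n(\eta)$, so $i_\zeta \geq j_\eta$ for all sufficiently large $\zeta < \xi$. By \eqref{eq: agree}, for each $i < \gamma'$ the filter $H^\zeta_i$ is eventually constant as $\zeta$ approaches $\xi$. Call its eventual value $K_i$. These filters cohere, and by (i) we have $p \rest i \in K_i$ for all $p \in A$.

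Lemma \ref{lemma: thread} gives $q \in \P_{\gamma'}$ with $q \rest i_\xi \in K_{i_\xi}$ and $q \Vdash A \subseteq \dot G$. By Claim \ref{claim: generics}, there is a $\P_\gamma$-generic filter $H^\xi$ containing $q$ and extending $K_{i_\xi}$. Let $p_\xi \in H^\xi$ be a common extension of $q$ and $p_1$. Then (i) and (iii) hold. This completes the description of the strategy and the proof of clause (2).
\end{proof}

\section{Open questions} \label{section: questions}

Theorems A and C determine the length of V\"a\"an\"anen's game at which $\diamondsuit$ becomes a consequence. We do not know whether Suslin trees appear at the same length.

\begin{question}
Is Suslin's Hypothesis consistent with the $(\omega+1)$-perfect set property for all closed subsets of $\pre{\omega_1}{\omega_1}$?
\end{question}

The proof of Theorem B uses the top level of $\pre{<\mu+1}{2}$, which suggests the following higher analogue of Theorem C.

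\begin{question}
Is it consistent with $\GCH$ that $\diamondsuit(S^{\omega_2}_{\omega_1})$ fails while every closed subset of $\pre{\omega_2}{\omega_2}$ has the $\omega_1$-perfect set property?
\end{question}

Both hypotheses of Theorem A assert that a large closed set has a perfect subset. Symmetric regularity properties do not give this directly. A set is \emph{$\kappa$-Sacks measurable} if every $\kappa$-perfect set has a $\kappa$-perfect subset that is contained in it or disjoint from it.

\begin{question}
Assume $\CH$ and that every $\Sigma^1_1$ subset of $\pre{\omega_1}{\omega_1}$ is $\omega_1$-Sacks measurable. Must $\diamondsuit$ hold?
\end{question}

\end{document}
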